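# A short proof of the extremal case of Woodall's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhang, Zhang and Wen determined all non-Hamiltonian digraphs of order $n$ in which $d^+(u)+d^-(v)\ge n-1$ for every missing arc $uv$. We give a short, self-contained proof. One degree count attaches a pair of binary words to such a digraph. The rewriting rule $\alpha01\beta\mapsto\beta01\alpha$ then reduces the problem to alternating words, from which the exceptional digraphs can be read off.

## 1. Introduction

Digraphs are finite and have no loops or parallel arcs. Paths and cycles are directed, and cycles of length two are allowed. For vertices or vertex sets $X,Y$, we write $X\to Y$ if all arcs from $X$ to $Y$ are present, and $X\leftrightarrow Y$ if also $Y\to X$. A *clique* is a set in which $u\leftrightarrow v$ for all distinct $u,v$. We write $N^+(v)$ and $N^-(v)$ for the out- and in-neighbourhood of $v$, write $d^+(v)$ and $d^-(v)$ for their sizes, and put $d(v)=d^+(v)+d^-(v)$.

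Woodall [6] proved that a digraph of order $n\ge2$ is Hamiltonian if $d^+(u)+d^-(v)\ge n$ whenever $u\ne v$ and $u\not\to v$. Las Vergnas [4] proved an equivalent theorem on bipartite graphs. Consider the weaker condition

$$d^+(u)+d^-(v)\ge n-1\qquad\text{whenever } u\ne v \text{ and } u\not\to v. \tag{$*$}$$

It admits the following non-Hamiltonian digraphs, which have no arcs other than those listed.

- $\mathcal D_1$: two disjoint nonempty cliques $A,B$ and one more vertex $r$, with $r\leftrightarrow A\cup B$.
- $\mathcal D_2$: an arbitrary digraph on a nonempty set $S$, and an independent set $I$ of $|S|+1$ further vertices, with $I\leftrightarrow S$.

For the other two, take a cycle $y_0w_0y_1w_1\dots y_{k-1}w_{k-1}$, with indices modulo $k$, and put $Y=\{y_0,\dots,y_{k-1}\}$ and $W=\{w_0,\dots,w_{k-1}\}$. Make $Y$ a clique, and add a new nonempty clique $A$ with $A\leftrightarrow W$. Call the result $F_k(A)$.

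- $\mathcal D_3$: the digraphs $F_2(A)$, with none, one or both of the arcs $w_0w_1$ and $w_1w_0$ added.
- $D_4$: the digraph $F_3(\{x\})$, with the triangle $w_0\to w_1\to w_2\to w_0$ added.

**Theorem** (Zhang, Zhang and Wen [7]). *A digraph of order $n\ge2$ satisfying $(*)$ is Hamiltonian, unless it belongs to $\mathcal D_1\cup\mathcal D_2\cup\mathcal D_3$ or is isomorphic to $D_4$.*

In [7], $\mathcal D_3$ and $D_4$ are specified by drawings. The digraph $D_4$ is the one called $D_7$ in [3].

**Previous work.** Thomassen [5] settled the special case in which $n=2k+1$ and all in- and out-degrees are at least $k$. Darbinyan [2] proved a companion result for even order, and Darbinyan and Karapetyan [3] treated cycles through the vertices of large in- and out-degree. The only proof of the full Theorem that I know is the original one. It uses two lemmas, seven claims, three observations and a nested case analysis, and it leaves the identification of $\mathcal D_3$ and $D_4$ to the reader.

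**What is new.** The contribution is a simpler proof of the same statement. It uses no outside theorem, not even Woodall's, and leaves no small case to inspection. There are three sources of savings.

1. We use decompositions, called *frames*, whose definition is symmetric and involves no longest cycle or shortest segment. One count gives the structure of every frame (Lemma 2), in place of Claims 2–5 of [7]. Passing from one frame to another then becomes a rule on words (Lemma 3).
2. One inclusion of neighbourhoods (Lemma 4) shows that the two words of a frame are equal or complementary. The same lemma disposes of equal words. This replaces Claims 6 and 7 and Case 2.1 of [7].
3. Complementary words are reduced to $01$ or $0101$ by one chain of rewritings, whatever the sizes of the cliques. The exceptions $\mathcal D_3$ and $D_4$ then arise together, as the cases $k=2,3$ of one construction.

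**Borrowed ideas.** The picture of two cliques attached to a path, the labelling of the arcs of that path, and the idea of changing the omitted vertex all occur in [7]. The pattern excluded by the Claim in Section 3 is the "change couple" of [7]. Choosing a detour with a smallest gap and inserting vertices greedily is the method of Bondy and Thomassen [1]. Darbinyan [2] analyses equality in that method under minimum degree hypotheses, and vertex exchanges and comparisons of neighbourhoods also appear in [2, 3].

## 2. Frames and their words

Throughout Sections 2 and 3, $D$ is a non-Hamiltonian digraph of order $n\ge2$ that satisfies $(*)$, and $V$ is its vertex set.

A path $R=r_0r_1\dots r_m$, where $m\ge0$, *absorbs* a set $X$ if some path from $r_0$ to $r_m$ has vertex set $V(R)\cup X$. A **frame** $(A,B,R)$ consists of a path $R$ and a partition of $V\setminus V(R)$ into nonempty sets $A,B$ such that

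- there is no arc between $A$ and $B$ in either direction, and
- $R$ absorbs neither $A$ nor $B$.

**Lemma 1.** *$D$ has a frame.*

*Proof.* If $u\ne v$ and $u\not\to v$, then $N^+(u)$ and $N^-(v)$ lie in $V\setminus\{u,v\}$, so they meet by $(*)$. Thus $D$ is strongly connected. Let $C$ be a longest cycle and put $A=V\setminus V(C)\neq\emptyset$.

We first show that $D[A]$ is strongly connected. For $x,x'\in A$, let
$$f(x,x')=|N^-(x)\cap V(C)|+|N^+(x')\cap V(C)|.$$

- If $D[A]$ has a path from $x$ to $x'$, possibly with $x=x'$, then $f(x,x')\le|C|$. Indeed, as $C$ is longest, no arc $cc'$ of $C$ has both $c\to x$ and $x'\to c'$.
- If $D[A]$ has no path from $x'$ to $x$, then $f(x,x')>|C|$. Indeed, $N^+(x')\cap A$ and $N^-(x)\cap A$ are disjoint subsets of $A\setminus\{x,x'\}$, so $(*)$ gives $f(x,x')\ge n-1-(|A|-2)=|C|+1$.

So if $D[A]$ had no path from $x'$ to $x$, it would have none from $x$ to $x'$ either. This would give the contradiction
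$$2|C|<f(x,x')+f(x',x)=f(x,x)+f(x',x')\le2|C|.$$

Now take vertices $u,v$ of $C$ such that $u$ has an out-neighbour in $A$ and $v$ has an in-neighbour in $A$. Let $R$ be the path along $C$ from $v$ to $u$, which is a single vertex if $u=v$, and let $B=V(C)\setminus V(R)$. Choose $u,v$ so that $|B|$ is smallest. There is no arc between $A$ and $B$, since its end in $B$ could replace $u$ or $v$.

No path from $v$ to $u$ has vertex set $V(C)$, because it would close through $D[A]$ to a longer cycle. Hence $B$ is nonempty and $R$ does not absorb $B$. Nor does $R$ absorb $A$, because the resulting path would close through $B$, along $C$, to a Hamilton cycle. ∎

**Lemma 2.** *Every frame $(A,B,r_0\dots r_m)$ has the following properties.*

(a) *$A$ and $B$ are cliques, and $r_m\to A\cup B\to r_0$.*

(b) *There is a binary word $a=a_1\dots a_m$ such that, for all $x\in A$ and $1\le i\le m$,*
$$r_{i-1}\to x\iff a_i=0,\qquad\qquad x\to r_i\iff a_i=1.$$
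*Likewise there is such a word $b$ for $B$.*

(c) *$d^+(y)+d^-(x)=n-1$ for all $x\in A$ and $y\in B$. The words $a$ and $b$ have equally many ones.*

*Proof.* Insert vertices of $A$ into the path one at a time, each between two consecutive vertices, for as long as possible. Suppose that $s$ vertices are inserted. Since $A$ is not absorbed, some $x\in A$ is left over.

For each of the $m+s$ arcs $cc'$ of the final path, at most one of $c\to x$ and $x\to c'$ holds. The only other possible arcs between $x$ and this path are $r_mx$ and $xr_0$. All remaining neighbours of $x$ are leftover vertices of $A$. Therefore
$$d(x)\le(m+s)+2+2(|A|-s-1)=m+2|A|-s.$$
Start again from the original path and do the same with $B$. If $t$ vertices are inserted, then each leftover $y\in B$ has $d(y)\le m+2|B|-t$. We have $n-1=m+|A|+|B|$, so applying $(*)$ to $(x,y)$ and $(y,x)$ gives
$$2(n-1)\le d(x)+d(y)\le2(n-1)-s-t.$$

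Hence $s=t=0$. All vertices of $A$ and $B$ are thus left over, and all the estimates above are equalities for all $x\in A$ and $y\in B$. This gives (a) and the equation in (c). It also shows that exactly one of $r_{i-1}\to x$ and $x\to r_i$ holds, for each $x\in A$ and each $i$.

Which of the two holds does not depend on $x$. For if $r_{i-1}\to x$ and $x'\to r_i$ with distinct $x,x'\in A$, then the whole clique $A$ can be inserted between $r_{i-1}$ and $r_i$. The same applies to $B$, which proves (b).

Finally, if $a$ has $h$ ones and $b$ has $h'$ ones, then
$$n-1=d^+(y)+d^-(x)=(|B|+h')+(|A|+m-h),$$
so $h=h'$. ∎

We call $a$ and $b$ the *words* of $A$ and $B$, and say that $A$ *reads* $a_i$ on the arc $r_{i-1}r_i$. We shall use two symmetries.

- *Interchange.* $(B,A,R)$ is also a frame.
- *Reversal.* Reversing all arcs preserves our assumptions on $D$ and takes frames to frames. Each word is then written backwards, with $0$ and $1$ exchanged.

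Write $R[i,j]$ for the path $r_i\dots r_j$. Within a path or cycle, the name of a clique stands for all its vertices in any order.

**Lemma 3 (pivoting).** *Let $(A,B,R)$ be a frame with $a=\alpha01\beta$, where the displayed letters are $a_ia_{i+1}$ and the words $\alpha,\beta$ may be empty. Put*
$$R'=R[i+1,m]\;B\;R[0,i-1].$$
*Then $|B|=1$, and $(A,\{r_i\},R')$ is a frame in which $A$ has the word $\beta01\alpha$.*

*Proof.* By Lemma 2, $R'$ is a path, there is no arc between $r_i$ and $A$, and $r_{i-1}\to A\to r_{i+1}$. If $R'$ absorbed one of $A$ and $\{r_i\}$, the other would close the resulting path to a Hamilton cycle. So $(A,\{r_i\},R')$ is a frame.

By Lemma 2(b) for this new frame, every arc of $R'$ has an end adjacent to $A$. No such arc lies inside $B$, so $B$ is a single vertex $y$. The set $A$ reads $0$ on $r_my$ and $1$ on $yr_0$, and its other letters are unchanged. ∎

**Lemma 4.** *Suppose that a frame has $a_{i+1}=b_{i+1}=1$, where $0\le i<m$. Then $i\ge1$. If moreover $a_i=0$ or $b_i=0$, then $r_i$ and all vertices of $A\cup B$ have the same out-neighbourhood, and in particular $a=b$.*

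*Proof.* By interchange, it suffices to consider the situation in which $i=0$ or $a_i=0$. Let $x\in A$ and $y\in B$. We show that $N^+(r_i)\subseteq N^+(y)$.

The vertex $r_i$ has no out-neighbour in $A\cup B$. So suppose that $r_i\to r_j$ but $y\not\to r_j$. Then $j\notin\{0,i,i+1\}$, and $r_{j-1}\to B$. If $j>i+1$, we obtain the Hamilton cycle
$$R[0,i]\;\,R[j,m]\;\,A\;\,R[i+1,j-1]\;\,B.$$
If $0<j<i$, then $a_ia_{i+1}=01$ and we can pivot at $r_i$. The new path contains the arc $r_my$, and $r_i\not\to y$, so Lemma 2(b) gives $r_m\to r_i$. We obtain the Hamilton cycle
$$R[0,j-1]\;\,B\;\,R[i+1,m]\;\,r_i\;\,R[j,i-1]\;\,A.$$
This proves the inclusion.

Since $r_i\not\to x$, condition $(*)$ and Lemma 2(c) give $d^+(r_i)\ge n-1-d^-(x)=d^+(y)$. Hence $N^+(r_i)=N^+(y)$. As there are no loops, $y\not\to r_i$, and so $i\ge1$ and $b_i=0$. We may therefore interchange $A$ and $B$, and conclude that also $N^+(r_i)=N^+(x)$. ∎

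## 3. Proof of the Theorem

By Lemma 1, $D$ has a frame. If some frame has $m=0$, then $D\in\mathcal D_1$ by Lemma 2(a). So assume that all frames have nonempty words.

### Case 1: the two words of some frame agree in some position

We first show that $a=b$ in this frame. For this purpose we may assume, by reversal, that the common letter is $1$. Take the least $i$ with $a_{i+1}=b_{i+1}=1$. Lemma 4 gives $i\ge1$, minimality gives $a_i=0$ or $b_i=0$, and then Lemma 4 gives $a=b$.

In any frame with equal words, the word begins with $0$ by Lemma 4, and it ends with $1$ by reversal. Consider any factorization $a=\alpha01\beta$, and pivot at the corresponding vertex $r_i$. By Lemma 4, $r_i$ has the same out-neighbours as the vertices of $A$, so the new frame again has equal words. Thus $\beta01\alpha$ begins with $0$ and ends with $1$. So $\beta$ does not begin with $1$, and $\alpha$ does not end with $0$.

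We have shown that $a$ begins with $0$, ends with $1$, and contains neither $011$ nor $001$. Hence $a=b=(01)^k$ for some $k\ge1$.

By Lemma 3 and interchange, $A=\{x\}$ and $B=\{y\}$. By Lemma 2, both $x$ and $y$ have in- and out-neighbourhood $S=\{r_0,r_2,\dots,r_{2k}\}$. So does each of $r_1,r_3,\dots,r_{2k-1}$, since pivoting pairs it with $x$ in a frame with equal words. There are $k+1$ vertices in $S$ and $k+2$ outside it. Hence $D\in\mathcal D_2$.

### Case 2: in every frame, $b_i=1-a_i$ for all $i$

Let $\mathcal L$ be the set of all words of frames. By Lemma 2(c), each of them has as many zeros as ones. The set $\mathcal L$ is closed under complementation and, by Lemma 3, under $\alpha01\beta\mapsto\beta01\alpha$.

**Claim.** *No word in $\mathcal L$ has non-overlapping occurrences of $01$ and $10$.*

*Proof.* Suppose that a frame has $a_ia_{i+1}=01$ and $a_ja_{j+1}=10$, with $|i-j|\ge2$. Pivot at $r_i$. The new path still contains $r_{j-1}r_jr_{j+1}$. On these two arcs $A$ reads $10$, so $\{r_i\}$ reads $01$. That is,
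$$r_{j-1}\to r_i\to r_{j+1}.$$
In the original frame we also have $b_jb_{j+1}=01$ and $b_ib_{i+1}=10$, so the same argument for $B$ gives
$$r_{i-1}\to r_j\to r_{i+1}.$$
Swapping $r_i$ and $r_j$ in $R$ therefore gives a path with the same ends. Since $a_i=0$ and $a_j=1$, we can insert $A$ into its arc $r_{i-1}r_j$. Thus $R$ absorbs $A$, a contradiction. ∎

Take a word in $\mathcal L$ that begins with $0$. Its changes of letter are alternately $01$ and $10$. By the Claim, consecutive changes overlap. There are at most three changes, because a fourth would not overlap the first. So the word is $0^p1^q$, $0^p10^q$ or $0^p101^q$, with $p,q\ge1$. As it has equally many zeros and ones, it is
$$01,\qquad 0^{p+1}1^{p+1}\qquad\text{or}\qquad 0^p101^p\qquad(p\ge1).$$
Now consider the chain
$$0^{p+1}1^{p+1}\ \xrightarrow{\text{pivot}}\ 1^p010^p\ \xrightarrow{\text{complement}}\ 0^p101^p\ \xrightarrow{\text{pivot}}\ 01^p010^{p-1}.$$
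For $p\ge2$, the prefix $01^p0$ of the last word violates the Claim. Hence $\mathcal L$ contains $01$ or $0101$.

Take a frame with $a=(01)^{k-1}$ and $b=(10)^{k-1}$, where $k\in\{2,3\}$. By Lemma 3, $B=\{y\}$. Rename the cycle $yr_0r_1\dots r_m$ as $y_0w_0y_1\dots y_{k-1}w_{k-1}$, and define $Y$ and $W$ as in Section 1. The word $a$ says that $A\leftrightarrow W$ and that there are no arcs between $A$ and $Y$. The word $b$ says that, for $j=0$,
$$N^+(y_j)=\{w_j\}\cup(Y\setminus\{y_j\}),\qquad N^-(y_j)=\{w_{j-1}\}\cup(Y\setminus\{y_j\}).$$
Pivoting at any other $y_j$ gives a frame with the same two words, whose path is the cycle with $y_j$ deleted. So these equations hold for every $j$. Thus $D$ is $F_k(A)$ together with some arcs inside $W$.

If $k=2$, then $D\in\mathcal D_3$.

If $k=3$, then $b=1010$ contains $01$. So $A=\{x\}$ by Lemma 3 and interchange, and $n=7$. Since $w_j\not\to y_j$ and $d^-(y_j)=3$, condition $(*)$ gives $d^+(w_j)\ge3$. The only out-neighbours of $w_j$ outside $W$ are $x$ and $y_{j+1}$, so $w_j$ has an out-neighbour in $W$. An arc $w_jw_{j-1}$ would give the Hamilton cycle
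$$w_j\;w_{j-1}\;x\;w_{j+1}\;y_{j+2}\;y_{j+1}\;y_j.$$
Hence the arcs inside $W$ are exactly the three arcs $w_jw_{j+1}$, and $D\cong D_4$. This proves the Theorem. ∎

## 4. Remarks

**All the listed digraphs are exceptions.** This converse is not needed above, but it is quickly verified.

In $\mathcal D_1$, every missing arc has degree sum $|A|+|B|=n-1$, and $r$ is a cut vertex. In $\mathcal D_2$, all in- and out-degrees are at least $(n-1)/2$, and the independent set $I$ contains more than half of the vertices.

In $\mathcal D_3$ we have $n=|A|+4$. In- and out-degrees equal $2$ on $Y$ and are at least $|A|+1$ elsewhere. A missing arc has at most one end in $Y$, so $(*)$ holds. The set $W$ would cut a Hamilton cycle into two paths, with interiors $A$ and $Y$. The second would begin $w_jy_{j+1}y_j$, but $y_j\not\to w_{j+1}$.

In $D_4$ all in- and out-degrees are $3$, so $(*)$ holds. The set $W$ would cut a Hamilton cycle into three paths, each with interior empty, equal to $\{x\}$, or contained in $Y$. If these paths run from $w_j$ to $w_{j+1}$, each has at most one interior vertex, whereas four vertices must be covered. If they run from $w_j$ to $w_{j-1}$, two of them pass through $Y$ and use at least two vertices each, whereas $|Y|=3$.

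**The bipartite form.** Let $G$ be a bipartite graph of order $\nu=2n\ge4$, with parts $\{u_1,\dots,u_n\}$ and $\{v_1,\dots,v_n\}$ and perfect matching $M=\{u_1v_1,\dots,u_nv_n\}$. Define $D$ on $\{1,\dots,n\}$ by letting $i\to j$ when $i\ne j$ and $u_iv_j\in E(G)$. Then $d_G(u_i)=d^+(i)+1$ and $d_G(v_j)=d^-(j)+1$. So $(*)$ says exactly that nonadjacent vertices in opposite parts have degree sum at least $\nu/2+1$.

The $M$-alternating Hamilton cycles of $G$ correspond to the Hamilton cycles of $D$. Under this degree condition, $G$ therefore has such a cycle unless $D$ is one of the listed digraphs. This is the second form of the main theorem of [7].

**Woodall's theorem.** Lemmas 1 and 2(c) show that every non-Hamiltonian digraph satisfying $(*)$ has a missing arc with degree sum exactly $n-1$. Woodall's theorem is thus a by-product of the first two lemmas.
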